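# Damped Resonant Frequencies and Entropy Quantization of Charged Massive Scalar Fields in the Kerr-EMDA Black Hole from a Dual Radial Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the strongly damped resonant (quasibound) frequencies of a scalar field of arbitrary mass and charge on the Kerr-EMDA black hole (BH). Truncation of the confluent Heun series has been reported to give one tower with the universal spacing $1/(2M)$. We treat the full boundary value problem instead, by mapping it exactly onto a dual equation whose horizon exponent tends to zero at large damping. We prove that a static BH has no damped tower. A rotating BH has one tower per multipole above an explicit critical spin and two below it. The spacings, limiting real parts and offsets are explicit elliptic integrals. For massless neutral axisymmetric fields we classify the whole spectrum: every frequency is purely imaginary, and there is exactly one for each overtone and multipole. With the corrected spacing, the Maggiore entropy quantum of the outermost tower tends to $2\pi$ at extremality instead of diverging. The duality also bounds the greybody factor of massive charged fields.

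## 1. Introduction

A BH responds to perturbations at discrete complex frequencies selected by boundary conditions. Resonant, or quasibound, states are ingoing at the horizon and decay at infinity. Their weakly damped, hydrogen-like members have been studied extensively [1]. Much less is established at strong damping, the regime in which level spacings are used to propose a quantum of BH entropy [2].

The rotating BH of Einstein-Maxwell-Dilaton-Axion (EMDA) theory [3] is a natural setting for this question, because its Klein-Gordon equation (KGE) separates into confluent Heun equations (CHEs). Vieira and Bezerra [4] and Senjaya and Ponglertsakul [5] extracted frequencies from one of the two conditions for a polynomial solution. By the same method, Sertkan and Sakallı [6] reported a tower with spacing $1/(2M)$ for every spin and charge. They inferred an entropy quantum $4\pi r_+/(r_+-r_-)$, which diverges at extremality.

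One polynomial condition does not enforce decay at infinity, as recent studies of other backgrounds have stressed [7]. The closest work on the actual boundary value problem at strong damping is by Keshet and Neitzke [8]. For massless fields the damped resonances are total transmission modes, and they obtained one tower for neutral fields on Kerr and Kerr-Newman by formal WKB matching. Total transmission modes of nonzero spin have been computed numerically from the Starobinsky constant [9], a tool unavailable for scalars. These works leave open (i) a proof of when a tower exists, (ii) the effects of field mass, field charge and the dilaton, and (iii) the structure of the scalar spectrum at finite overtone number.

Here we address these questions. Results 1 and 2 give the strongly damped spectrum of each multipole for every field mass and charge, except at one critical spin. They reveal a second tower with no Kerr counterpart. Result 3 is non-asymptotic and applies to Kerr as well.

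Our tool is a known parameter symmetry of the CHE. It underlies Whiting's transformation and related integral identities [10], was identified as a mass permutation in Ref. [11], and was proved to preserve spectra in Ref. [12]. Hatsuda recently used it for high-overtone Kerr quasinormal modes [13]. The observation that drives our analysis is that, for *decaying* solutions in the lower half-plane, the symmetry removes the large horizon exponent. What remains is a bound-state problem on a real half-line.

Section 2 fixes the background and Sec. 3 derives the dual equation. Section 4 treats the spectrum and the entropy quantum, and Sec. 5 the greybody factor (GF). Section 6 examines limits and Sec. 7 concludes. Two technical proofs are given in Appendices A and B. Units are $G=c=\hbar=k_B=1$.

## 2. Kerr-EMDA Black Hole

### 2.1 Metric and horizons

The metric and gauge potential are

$$
ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\rho^2}(a\,dt-\Sigma_r\,d\phi)^2+\rho^2\Big(\frac{dr^2}{\Delta}+d\theta^2\Big),
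$$

$$
A_\mu dx^\mu=-\frac{Qr}{\rho^2}(dt-a\sin^2\theta\,d\phi),
$$

where $\Sigma_r=r(r-2D)+a^2$, $\Delta=\Sigma_r-2Mr$ and $\rho^2=\Sigma_r-a^2\sin^2\theta$. Sen's solution has $D=-Q^2/(2M)$ [3,5], whereas Ref. [6] uses the opposite sign. We keep $D$ independent of $Q$, which covers both choices. We assume $M>0$ and $M+D>|a|$, so that the horizons lie at

$$
r_\pm=r_0\pm d,\qquad r_0=M+D,\qquad d=\sqrt{r_0^2-a^2}>0 .
$$

### 2.2 Thermodynamic quantities

The Hawking temperature, angular velocity and electric potential of the horizon are

$$
T_H=\frac{d}{4\pi Mr_+},\qquad \Omega_H=\frac{a}{2Mr_+},\qquad \Phi_H=\frac{Q}{2M}.
$$

For a field of charge $q$ and azimuthal number $m$, we write $\omega_c=m\Omega_H+q\Phi_H$.

## 3. Charged Massive Klein-Gordon Equation and Its Dual

In this section we express the resonances as zeros of a spectral function, and use its symmetry to obtain an equivalent radial problem.

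### 3.1 Separation of variables and boundary conditions

Let the field have mass $\mu\ge0$, and put $\kappa^2=\mu^2-\omega^2$. With $\Psi=R(r)S(\theta)e^{im\phi-i\omega t}$, the KGE $(\nabla-iqA)^2\Psi=\mu^2\Psi$ separates into

$$
\mathsf A_\kappa S\equiv-\frac{(\sin\theta\,S')'}{\sin\theta}+\Big(\frac{m^2}{\sin^2\theta}+a^2\kappa^2\cos^2\theta\Big)S=\lambda S, \tag{1}
$$

$$
(\Delta R')'+\Big[\frac{\mathcal K^2}{\Delta}+2am\omega-a^2\omega^2-\mu^2r(r-2D)-\lambda\Big]R=0, \tag{2}
$$

where $\mathcal K=\omega\Sigma_r-am-qQr$. The radial equation of Ref. [6] is recovered by $q\to-q$.

For $\operatorname{Im}\omega<0$ we choose $\operatorname{Re}\kappa>0$. We call such an $\omega$ a **resonance** if, for some $\lambda$, there are nonzero solutions with the following properties:

- $S$ is regular at both poles.
- $R$ equals $(r-r_+)^{-i(\omega-\omega_c)/(4\pi T_H)}$ times a function analytic at $r_+$.
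- $R\to0$ as $r\to\infty$.

These are the boundary conditions of Refs. [5,6].

### 3.2 Heun parameters and the spectral function

Set $x=(r-r_0)/d$ and

$$
p_2=-i(2M\omega-qQ),\qquad p_1=\frac{r_0p_2+iam}{d},\qquad p_3=\frac{M\mu^2-\omega(2M\omega-qQ)}{\kappa}.
$$

Since $\Delta=d^2(x^2-1)$ and $\mathcal K=\omega\Delta+id(p_2x+p_1)$, Eq. (2) becomes

$$
\big((x^2-1)R'\big)'=\Big[\frac{(p_2x+p_1)^2}{x^2-1}+\kappa^2d^2(x^2-1)+2\kappa d\,p_3x+\Lambda\Big]R, \tag{3}
$$

with $\Lambda=\lambda-a^2\kappa^2+2r_0\kappa p_3$. Now put $z=(x-1)/2$, $\tau=4\kappa d$ and

$$
R=z^{(p_1+p_2)/2}(1+z)^{(p_2-p_1)/2}e^{-\tau z/2}F(z). \tag{4}
$$

This gives the CHE

$$
z(z+1)F''+[A+Gz-\tau z(z+1)]F'+(E-\tau Bz)F=0, \tag{5}
$$

with parameters

$$
A=1+p_1+p_2,\quad B=1+p_2+p_3,\quad G=2+2p_2,\quad E=p_2-\Lambda-\tfrac{\tau}{2}(1+p_1+p_2+p_3).
$$

A solution analytic at $z=0$ is

$$
F_{A,B}(z)=\sum_{j\ge0}\frac{b_j\,z^j}{j!\,\Gamma(j+A)},
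$$

where $b_0=1$ and

$$
b_{j+1}+[j(j-1+G-\tau)+E]\,b_j-\tau j(j-1+A)(j-1+B)\,b_{j-1}=0. \tag{6}
$$

At infinity the solutions behave as $z^{-B}$ and $e^{\tau z}z^{B-G}$. Let $F_\infty\sim z^{-B}$ be the solution that is recessive for $\operatorname{Re}\tau>0$, continued to $|\arg\tau|<\pi$ [14]. The Wronskian

$$
\mathcal J(A,B)=\tau^{A-1}z^A(1+z)^{G-A}e^{-\tau z}\big(F_\infty F_{A,B}'-F_\infty'F_{A,B}\big) \tag{7}
$$

is independent of $z$ and holomorphic in the parameters. Appendix A shows that the radial boundary conditions hold exactly when $\mathcal J=0$, and that

$$
\mathcal J(A,B)=\mathcal J(B,A)\qquad\text{at fixed }G,E,\tau. \tag{8}
$$

### 3.3 The dual radial equation

Exchanging $A$ and $B$ amounts to exchanging $p_1$ and $p_3$ in Eq. (3) at fixed $\Lambda$. Completing the square with $d^2=r_0^2-a^2$, we obtain

$$
\big((x^2-1)u'\big)'=Vu,\qquad V=\frac{[p_2x+p_3+\kappa r_0(x^2-1)]^2}{x^2-1}-a^2\kappa^2x^2+2iam\kappa x+\lambda. \tag{9}
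$$

Put $\nu=p_2+p_3$. By Eq. (8), *the radial boundary conditions hold if and only if Eq. (9) has a nonzero decaying solution equal to $(x-1)^{\nu/2}$ times a function analytic at $x=1$.*

To estimate $\nu$, let $\epsilon=\kappa-i\omega=\mu^2/(\kappa+i\omega)$. The numbers $\kappa$ and $i\omega$ lie in the same quadrant, and $\operatorname{Re}\kappa\ge\operatorname{Re}(i\omega)=-\operatorname{Im}\omega$. Therefore

$$
|\epsilon|\le\frac{\mu^2}{|\kappa|},\qquad 0\le\operatorname{Re}\epsilon\le\frac{2\mu^2\operatorname{Re}\kappa}{|\kappa|^2}. \tag{10}
$$

Direct substitution gives

$$
\nu=\frac{\epsilon\,(M\epsilon+iqQ)}{\kappa}=O(|\kappa|^{-2}). \tag{11}
$$

The original horizon exponent grows linearly with $\omega$, but the dual one tends to zero.

Equation (11) also locates the discrepancy with Ref. [6]. With the exponents (4), which are those used there, a polynomial of degree $n$ requires $B=-n$, or $\nu=-n-1$. The spacing $1/(2M)$ was read from the term $-2iM\omega$ in $p_2$. That term is cancelled by $p_3$, so this condition has no strongly damped solutions.

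Introduce

$$
w=\frac{x-1}{x+1},\qquad h=r_0(x+1)-2M,\qquad \gamma=iqQ+2M\epsilon .
$$

Then $V=\nu^2/(x^2-1)+\tilde V$, where

$$
\tilde V=w(\kappa h+\gamma)^2+\frac{2\nu(\kappa h+\gamma)}{x+1}-a^2\kappa^2x^2+2iam\kappa x+\lambda. \tag{12}
$$

For $\operatorname{Re}\nu>-1$, the solution obeying the condition at $x=1$ is $u=w^{\nu/2}v$, with

$$
v(1)=1,\qquad (x^2-1)\,v'(x)=w(x)^{-\nu}\int_1^x w^\nu\,\tilde V\,v\,dx'. \tag{13}
$$

### 3.4 Effective potential

At large $|\kappa|$ the leading part of $V$ is $-\kappa^2W$, where

$$
W(x)=a^2x^2-\frac{x-1}{x+1}\,\big[r_0(x+1)-2M\big]^2. \tag{14}
$$

We have $W(1)=a^2$, and $W\sim-d^2x^2$ at infinity. We call the components of $\{x>1:W>0\}$ **wells**.

To count them, write $W=x^2(a^2-\chi)$ with $\chi=wh^2/x^2$. Put $x_*=(M-D)/(M+D)$, which is the zero of $h$, and $\beta=(M-D)/(2M)$. Then

$$
\frac{\chi'}{\chi}=\frac{2(1+x_*)\,[x^2-\beta(x+1)]}{x(x^2-1)(x-x_*)} .
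$$

For $D\ge0$, $\chi$ increases strictly from $0$ to $r_0^2$, and we set $a_c=0$. For $D<0$, it rises to a local maximum at $x_c$, falls to zero at $x_*$, and then rises to $r_0^2$. In that case we set

$$
a_c=\sqrt{\chi(x_c)},\qquad x_c=\tfrac12\big(\beta+\sqrt{\beta^2+4\beta}\big). \tag{15}
$$

Since $a^2<r_0^2$, there is no well for $a=0$, there are two for $0<|a|<a_c$, and there is one for $|a|>a_c$. In the last two cases all zeros of $W$ in $x>1$ are simple.

## 4. Resonant Frequencies and Entropy Quantization

We now show that the number of damped towers equals the number of wells. The BH and field parameters are fixed, and $C$ denotes constants independent of $\omega$.

### 4.1 Static black holes

**Result 1.** *Let $a=0$. For all $\mu$, $q$, $\ell$ and $\sigma>0$, only finitely many resonances with $\lambda=\ell(\ell+1)$ have $\operatorname{Im}\omega\le-\sigma$.*

**Proof.** Suppose there is an unbounded sequence of such resonances. Along it $|\kappa|\to\infty$ and $\operatorname{Re}\kappa\ge\sigma$. Put $x_1=1+|\kappa|^{-2}$. On $[1,x_1]$ we have $\tilde V=O(1)$, so Eq. (13) gives $v'=O(1)$. Hence

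$$
(x^2-1)\,u'/u=\nu+(x^2-1)\,v'/v=O(|\kappa|^{-2})\qquad\text{at }x=x_1 .
$$

Rescale $u$ so that $\int_{x_1}^\infty|u|^2dx=1$, and let $\mathcal D=\int_{x_1}^\infty(x^2-1)|u'|^2dx$. Multiply Eq. (9) by $\bar\kappa\bar u$, integrate and take the real part:

$$
\mathcal D+\int_{x_1}^\infty\frac{\operatorname{Re}(\bar\kappa V)}{\operatorname{Re}\kappa}\,|u|^2dx=O(|\kappa|^{-1})\,|u(x_1)|^2. \tag{16}
$$

For $x\ge x_1$, the terms containing $\nu$ contribute $O(1)$ to $\bar\kappa V$. Moreover,

$$
\operatorname{Re}\big[\bar\kappa(\kappa h+\gamma)^2\big]=|\kappa|^2h^2\operatorname{Re}\kappa+2h|\kappa|^2\operatorname{Re}\gamma+\operatorname{Re}(\bar\kappa\gamma^2).
$$

By Eq. (10), both $|\kappa|^2\operatorname{Re}\gamma$ and $\operatorname{Re}(\bar\kappa\gamma^2)$ are $O(\operatorname{Re}\kappa)$. The coefficient of $|u|^2$ in the integral in Eq. (16) is thus at least $\tfrac12|\kappa|^2wh^2-C$.

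Some point of $[2,3]$ has $|u|\le1$. Integrating $u'$ from that point and applying the Cauchy-Schwarz inequality gives

$$
|u(x)|^2\le C(1+\mathcal D)\big(1+|\ln w(x)|\big),\qquad x\ge x_1. \tag{17}
$$

The right side of Eq. (16) is therefore $o(1+\mathcal D)$, and

$$
\mathcal D+|\kappa|^2\int_{x_1}^\infty wh^2|u|^2dx\le C .
$$

This forces the unit mass of $|u|^2$ to concentrate at the zeros of $wh^2$, of which there are at most two. But $\mathcal D$ is bounded, so Eq. (17) bounds $|u|^2$ by a fixed locally integrable function. This is a contradiction.

The resonances in question thus lie in a compact subset of the lower half-plane. They are zeros of a holomorphic function that does not vanish identically, so there are finitely many. ∎

### 4.2 Rotating black holes

**Angular eigenvalues.** Let $a\ne0$. For real $\kappa\to\infty$, the ordered eigenvalues of Eq. (1), labelled by $\ell\ge|m|$, obey the classical prolate expansion [15]

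$$
\lambda_{\ell m}=(2\ell-2|m|+1)\,|a|\,\kappa+O(1). \tag{18}
$$

This extends to $\sigma=\operatorname{Re}\kappa\to\infty$ with $\operatorname{Im}\kappa$ bounded. Indeed, $\mathsf A_\sigma\ge a^2\sigma^2\cos^2\theta$ implies

$$
\big\|\mathsf A_\sigma^{-1/2}(\mathsf A_\kappa-\mathsf A_\sigma)\mathsf A_\sigma^{-1/2}\big\|\le|\kappa^2-\sigma^2|/\sigma^2=O(1/\sigma).
$$

By a Neumann series, every eigenvalue of $\mathsf A_\kappa$ of size $O(\sigma)$ lies in a disc of bounded radius about an eigenvalue of $\mathsf A_\sigma$. These discs are separated by distances of order $\sigma$. By continuity of the spectral projections, each contains exactly one simple eigenvalue. This defines a holomorphic branch $\lambda_{\ell m}$ obeying Eq. (18).

**Well integrals.** Put $x=\cosh\xi$. Integrating over the $j$-th well, define the elliptic integrals

$$
I_j=\int\sqrt W\,d\xi,\qquad X_j=\int\frac{x\,d\xi}{\sqrt W},\qquad Y_j=\int\frac{wh\,d\xi}{\sqrt W},\qquad Z_j=\int\frac{d\xi}{\sqrt W}. \tag{19}
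$$

They depend only on $M$, $a$ and $D$.

**Result 2.** *Let $a\ne0$ and $|a|\ne a_c$, and fix any $\mu$, $q$ and $m$.*

*(i) For every $L$ there are $C_0$ and $\sigma_0$ with the following property. Each resonance with $\operatorname{Im}\omega<-\sigma_0$ and $|\lambda|\le L|\omega|$ has $|\operatorname{Re}\omega|<C_0$ and lies on one of finitely many branches $\lambda_{\ell m}$.*

*(ii) Fix $\ell\ge|m|$ and any sufficiently wide vertical strip. Counted with multiplicity, the sufficiently damped resonances of the branch $\lambda_{\ell m}$ in that strip form exactly one infinite tower for each well. As $n\to\infty$,*

$$
\boxed{\;\omega_n^{(j)}=\frac{amX_j+qQ\,Y_j}{I_j}-\frac{i}{I_j}\Big[\pi\big(n+\tfrac12\big)+\big(\ell-|m|+\tfrac12\big)|a|Z_j\Big]+o(1).\;} \tag{20}
$$

*There are two towers for $0<|a|<a_c$ and one for $|a|>a_c$.*

**Proof.** Define

$$
U=2iamx+2iqQ\,wh+\frac{\lambda}{\kappa},\qquad \Theta_j=\int_{\text{well }j}\Big(\kappa\sqrt W-\frac{U}{2\sqrt W}\Big)d\xi .
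$$

Appendix B proves the following estimate. Given $L$ and $\eta_0>0$, there is a $\sigma_0$ such that, for $\operatorname{Im}\omega<-\sigma_0$ and $|\lambda|\le L|\omega|$,

$$
\mathcal J=\mathcal C\,\Big[\prod_j\cos\Theta_j+\eta\prod_je^{|\operatorname{Im}\Theta_j|}\Big],\qquad|\eta|<\eta_0. \tag{21}
$$

Here $\mathcal C$ is a continuous, nowhere vanishing function of $(\omega,\lambda)$.

We have $\operatorname{Im}\Theta_j=I_j\operatorname{Re}\omega+O(1)$. Hence $|\cos\Theta_j|\ge\frac14e^{|\operatorname{Im}\Theta_j|}$ once $|\operatorname{Re}\omega|\ge C_0$. Taking $\eta_0<1/16$ excludes zeros there. The discussion of Eq. (18) then completes (i).

Within a strip, Eq. (18) and $\kappa=i\omega+o(1)$ give

$$
\Theta_j=i\omega I_j-i(amX_j+qQ\,Y_j)-\big(\ell-|m|+\tfrac12\big)|a|Z_j+o(1).
$$

The explicit part equals $\pi(n+\frac12)$ precisely at the lattice points displayed in Eq. (20). Surround these points by discs of small radius $\delta$. Each connected cluster contains at most two discs. Outside the clusters, $|\prod_j\cos\Theta_j|$ has a positive lower bound at large damping, while the exponentials in Eq. (21) are bounded.

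For small $\eta_0$ there are therefore no zeros outside the clusters. The factor $\mathcal C$ has winding number zero around each cluster. By the argument principle, the holomorphic function $\mathcal J$ has as many zeros in a cluster as there are lattice points. Since $\delta$ is arbitrary, (ii) follows. ∎

The asymptotic spacing is $\pi/I_j$. It is independent of $\mu$, $q$, $\ell$ and $m$, but depends on the spin and the dilaton.

### 4.3 Massless neutral fields at every overtone

**Result 3.** *Let $\mu=0$ and $qQ=0$.*

*(i) If $a=0$, there are no resonances.*

*(ii) If $a\ne0$, every resonance satisfies*

$$
\operatorname{sign}\operatorname{Re}\omega=\operatorname{sign}(am),\qquad|\omega|\ge\frac{|m|+1/2}{\sqrt{\max_{x\ge1} W}} .
$$

*(iii) If $a\ne0$ and $m=0$, the resonances are $\omega=-i\sigma_{n\ell}$, with exactly one for each pair of integers $n,\ell\ge0$. Here $n$ and $\ell$ count the zeros of $u$ and $S$, and $\sigma_{n\ell}>0$ increases strictly in both.*

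**Proof.** Now $\kappa=i\omega$ and $\nu=\gamma=0$, so $V=\omega^2W-2am\omega x+\lambda$ exactly. Normalize $u$ in $L^2(dx)$ and $S$ in $L^2(\sin\theta\,d\theta)$. Pair Eqs. (9) and (1) with $\bar u$ and $\bar S$, and eliminate $\lambda$. This gives

$$
\mathcal W\omega^2-2am\,\mathcal X\omega+\mathcal H=0, \tag{22}
$$

with the real coefficients

$$
\mathcal W=\int W|u|^2dx-a^2\!\int\cos^2\theta\,|S|^2\sin\theta\,d\theta,\qquad \mathcal X=\int x|u|^2dx,
$$

$$
\mathcal H=\int(x^2-1)|u'|^2dx+\int\Big(|S'|^2+\frac{m^2|S|^2}{\sin^2\theta}\Big)\sin\theta\,d\theta .
$$

The identity $1=-2\operatorname{Re}\int(x-1)\bar uu'\,dx$ and the Cauchy-Schwarz inequality show that the first integral in $\mathcal H$ is at least $1/4$. The second is at least $|m|(|m|+1)$. Thus $\mathcal H\ge(|m|+\frac12)^2$.

Since $\omega$ is not real, $\mathcal W\ne0$ and the two roots of Eq. (22) are $\omega$ and $\bar\omega$. Therefore

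$$
\mathcal W|\omega|^2=\mathcal H>0,\qquad\mathcal W\operatorname{Re}\omega=am\,\mathcal X .
$$

This proves (ii). It also proves (i), because $W\le0$ when $a=0$.

For $m=0$, part (ii) gives $\omega=-i\sqrt s$ with $s>0$. The operator $-\partial_x(x^2-1)\partial_x-sW$, with regularity at $x=1$, is self-adjoint and has a confining potential. Its eigenvalues $e_0(s)<e_1(s)<\cdots$ are simple and smooth in $s$, and the $n$-th eigenfunction has $n$ zeros. The resonances are the zeros of $e_n(s)+\lambda_{\ell0}(s)$.

This sum is at least $\frac14-s\max W$, so it is positive for small $s$. It tends to $-\infty$ as $s\to\infty$: trial functions supported where $W>a^2/2$ give $e_n\le C-a^2s/2$, while $\lambda_{\ell0}=O(\sqrt s)$. At any zero, the Hellmann-Feynman formula gives the derivative $-\mathcal W=-\mathcal H/s<0$. There is therefore exactly one zero. Its monotonicity in $n$ and $\ell$ follows from the ordering of the eigenvalues. ∎

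### 4.4 Entropy quantization

The prescription of Refs. [2,6] identifies a mass step at fixed $J$ and $Q$ with the asymptotic level spacing. It is a physical hypothesis, which we only evaluate. With Eq. (20) it gives

$$
\delta S_j=\frac{\pi}{T_HI_j}. \tag{23}
$$

Assume $r_0\le8M$, which always holds for Sen's solution. Partial fractions give

$$
\frac{W}{x^2-1}=-d^2+\frac{4Mr_0}{x-1}-\frac{8Mr_0-a^2}{x^2-1}-\frac{4M^2}{(x+1)^2}. \tag{24}
$$

The last two terms are negative, so

$$
\sum_jI_j<\int_0^{4Mr_0/d^2}\sqrt{\frac{4Mr_0}{s}-d^2}\;ds=\frac{2\pi Mr_0}{d}.
$$

Now let $|a|\to r_0$ at fixed $M$ and $D$. In the variable $d^2(x-1)$, the last two terms of Eq. (24) are pointwise negligible relative to the first two. Dominated convergence gives $d\sum_jI_j\to2\pi Mr_0$. An inner well, if present, lies in $[1,x_c]$ and has bounded $I_j$. Hence

$$
\delta S_j>\frac{2\pi r_+}{r_0}>2\pi,\qquad \lim_{|a|\to r_0}\delta S_{\text{outermost}}=2\pi. \tag{25}
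$$

The outermost tower thus attains Bekenstein's area quantum $8\pi\ell_P^2$ at extremality. In the opposite limit $a\to0$, dominated convergence gives $I_j\to0$, so every spacing diverges.

## 5. Greybody Factor

The same spectral function controls scattering. Let $\omega>\mu$ be real, put $k=\sqrt{\omega^2-\mu^2}$, and take the boundary value $\kappa=ik$. Equations (3) and (9) then have real coefficients. We have $A=1-i\alpha/(2\pi)$ and $B=1-i\tilde\alpha/(2\pi)$, where

$$
\alpha=\frac{\omega-\omega_c}{T_H},\qquad\tilde\alpha=\frac{2\pi(\omega-k)}{k}\,\big[qQ-M(\omega-k)\big].
$$

The solution (4) built from $F_{A,B}$ behaves at infinity as

$$
R\sim C_{\rm out}\,e^{\tau z/2}z^{p_3-1}+C_{\rm in}\,e^{-\tau z/2}z^{-p_3-1},\qquad C_{\rm out}=\tau^{-A}\mathcal J .
$$

The resonances are therefore the complex zeros of the continued reflected amplitude.

The current $z(z+1)\operatorname{Im}(\bar R\,\partial_zR)$ is constant. Evaluating it at both ends, with $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$, gives $|C_{\rm in}|^2-|C_{\rm out}|^2=\sinh(\alpha/2)/(\pi|\tau|)$. Since $|\tau^{-A}|^2=|\tau|^{-2}e^{-\alpha/2}$, this reads

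$$
2\pi|\tau|e^{\alpha/2}|C_{\rm in}|^2=\mathcal N+e^\alpha-1,\qquad\mathcal N=\frac{\pi|\mathcal J|^2}{2kd}. \tag{26}
$$

The dual equation obeys the same identity with $\tilde\alpha$ in place of $\alpha$. By Eq. (8) it has the same $\mathcal N$, so $\mathcal N\ge1-e^{\tilde\alpha}$. For $\omega>\omega_c$ and $\tilde\alpha<0$, the GF therefore satisfies

$$
\Gamma_{\ell m}=\frac{e^\alpha-1}{e^\alpha-1+\mathcal N}\le\frac{e^\alpha-1}{e^\alpha-e^{\tilde\alpha}}<1. \tag{27}
$$

This bound applies to every massive field with $qQ<M(\omega-k)$. The equality in Eq. (27) holds for either sign of $\tilde\alpha$.

We do not claim a Gamma-function expression for $\mathcal J$. The hypergeometric reduction in Ref. [6] discards the irregular singularity of Eq. (5), which persists at $\mu=0$ because $\tau=4i\omega d\ne0$.

## 6. Special Limits and Consistency Checks

**(i) Kerr limit.** For $D=Q=0$ there is one tower. Its spacing exceeds $2\pi T_H$, diverges as $a\to0$ and vanishes at extremality. All three properties agree with the massless WKB findings of Ref. [8].

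**(ii) Static limit.** Result 1 includes Schwarzschild and the static dilaton BH. It is compatible with their infinite hydrogen-like series [1], whose damping rates tend to zero. It excludes any tower with a nonzero spacing in $\operatorname{Im}\omega$.

**(iii) Slowly rotating Sen BH.** Fix $D<0$ and let $a\to0$. The two wells shrink to $x=1$ and $x=x_*$, where the potential is quadratic in $\xi$ to leading order. The spacings become

$$
\frac{\pi}{I_1}\sim\frac{4|D|}{a^2},\qquad\frac{\pi}{I_2}\sim\frac{4|D|}{a^2}\Big(\frac{M+D}{M-D}\Big)^2 .
$$

Their ratio determines $D/M$.

## 7. Conclusions

The strongly damped resonances of the Kerr-EMDA BH are the levels of the wells of the dual potential (14). For every field mass and charge, a static BH has no tower, while a rotating BH with $|a|\ne a_c$ has the one or two towers (20). This replaces the spacing $1/(2M)$ and, for the outermost tower, turns the reported divergence of the entropy quantum into the limit $2\pi$. In the massless neutral axisymmetric sector, Result 3 enumerates the entire spectrum.

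Result 2 is asymptotic at fixed $\ell$ and does not cover the critical spin $|a|=a_c$, where two turning points merge. That case, and the regime in which $\ell$ grows with the overtone number, remain open for general fields.

## Appendix A. Properties of the Spectral Function

**Zeros.** For $\operatorname{Re}\tau>0$, the function (4) decays exactly when $F\propto F_\infty$. The radial boundary conditions therefore say that $F_\infty$ is analytic at $z=0$.

If $A$ is not a nonpositive integer, $F_{A,B}$ spans the analytic solutions. If $A=-n$, the exponents at zero are $0$ and $n+1$, and the obstruction to a power series with exponent $0$ is $b_{n+1}$. When $b_{n+1}\ne0$, $F_{A,B}$ again spans the analytic solutions. When $b_{n+1}=0$, every solution is analytic, and Eq. (6) gives $F_{A,B}\equiv0$. In all cases the boundary conditions are equivalent to $\mathcal J=0$.

**Symmetry.** Suppose first that $\tau>0$ and $\operatorname{Re}B>\operatorname{Re}A>0$. The recurrence (6) is symmetric in $A$ and $B$, so $F_{A,B}$ and $F_{B,A}$ have the same coefficients $b_j$. The Beta integral, applied term by term, gives

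$$
z^{B-1}F_{B,A}(z)=\frac{1}{\Gamma(B-A)}\int_0^z(z-s)^{B-A-1}s^{A-1}F_{A,B}(s)\,ds \tag{A1}
$$

for $0<z<1$. By analyticity this holds for all $z>0$. From Eq. (7),

$$
s^{A-1}F_{A,B}(s)=\big[\tau^{-A}\mathcal J(A,B)+o(1)\big]e^{\tau s}s^{A+B-G-1}\qquad(s\to\infty),
$$

and likewise with $A$ and $B$ exchanged.

Divide Eq. (A1) by $e^{\tau z}z^{A+B-G-1}$ and let $z\to\infty$. The range $s<z/2$ is exponentially negligible. On the rest, dominated convergence in $y=z-s$ gives

$$
\tau^{-B}\mathcal J(B,A)=\frac{\tau^{-A}\mathcal J(A,B)}{\Gamma(B-A)}\int_0^\infty y^{B-A-1}e^{-\tau y}dy=\tau^{-B}\mathcal J(A,B).
$$

Analytic continuation extends this to all $A$, $B$ and $|\arg\tau|<\pi$, which proves Eq. (8).

## Appendix B. Proof of the Estimate (21)

Put $\psi=(\sinh\xi)^{1/2}u$, and let primes denote $\xi$-derivatives. Equations (9)–(12) give

$$
\psi''=(f+g)\psi,\qquad f=-\kappa^2W+\kappa U,\qquad g=\frac{\nu^2-1/4}{\sinh^2\xi}+O(x). \tag{B1}
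$$

We let $\operatorname{Re}\kappa\to\infty$. All estimates are uniform in $\hat\kappa=\kappa/|\kappa|$ and in bounded $\lambda/\kappa$.

Let $\xi_i$ be the zeros of $W$, and fix $\xi_\infty$ beyond the last one. For large fixed $T$, define the *layers* by $\xi\le T/|\kappa|$ and $|\xi-\xi_i|\le T|\kappa|^{-2/3}$. The symbol $\eta$ denotes any quantity with $\limsup|\eta|\le C/T$, where $C$ is independent of $T$.

### B.1 Between the layers

On each remaining subinterval of $(0,\xi_\infty]$, define amplitudes $y_\pm$ by

$$
\psi=f^{-1/4}(y_++y_-),\qquad\psi'=(f^{-1/4})'(y_++y_-)+f^{1/4}(y_+-y_-).
$$

Equation (B1) is equivalent to

$$
y_\pm'=\pm f^{1/2}y_\pm\pm\varrho\,(y_++y_-),\qquad\varrho=\frac{g-f^{1/4}(f^{-1/4})''}{2f^{1/2}} .
$$

The zeros of $W$ are simple, so $|\varrho|\le C|\kappa|^{-1}\big(\xi^{-2}+\sum_i|\xi-\xi_i|^{-5/2}\big)$. Hence $\int|\varrho|\,d\xi\le C/T$. Also,

$$
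f^{1/2}=\kappa\sqrt{-W}+\frac{U}{2\sqrt{-W}}+O\big(|\kappa|^{-1}|W|^{-3/2}\big).
$$

The real part of the first term has a fixed sign on the subinterval. The second term has bounded integral, and the third has integral $o(1)$. Variation of constants and Gronwall's inequality then show that the transfer matrix of $(y_+,y_-)$ between two points is

$$
\operatorname{diag}(e^{\varphi},e^{-\varphi})+\eta\,e^{|\operatorname{Re}\varphi|},\qquad\varphi=\int f^{1/2}d\xi . \tag{B2}
$$

### B.2 Across the layers

Call a solution *standard* at an endpoint of a well if, in that well and outside the layers,

$$
\psi=W^{-1/4}\big[\cos(\vartheta-\pi/4)+\eta\,e^{|\operatorname{Im}\vartheta|}\big],\qquad\vartheta=\int\Big(\kappa\sqrt W-\frac{U}{2\sqrt W}\Big)|d\xi| . \tag{B3}
$$

The integral starts at that endpoint. We also require the formula for $\psi'$ obtained by differentiating the cosine, with error $\eta|\kappa|W^{1/4}e^{|\operatorname{Im}\vartheta|}$. By Eq. (B2), it suffices to verify these conditions at the edge of the layer.

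**The origin.** In this layer $\tilde V/|\kappa|^2=-a^2\hat\kappa^2+o(1)$. Rescale the Volterra equation (13) using the variable $|\kappa|^2(x-1)$. Gronwall's inequality gives $v=J_0(|a|\kappa\xi)+o(1)$, together with the rescaled derivative. At the edge, $w^{\nu/2}\to1$ by Eq. (11). The expansion

$$
J_0(y)=\Big(\frac{2}{\pi y}\Big)^{1/2}\big[\cos(y-\pi/4)+O(e^{|\operatorname{Im}y|}/|y|)\big],\qquad\operatorname{Re}y\ge0,
$$

shows that a nonzero multiple $\psi_0$ of the solution regular at $x=1$ is standard at $\xi=0$.

**A turning point.** Put $s=\pm|W'(\xi_i)|^{1/3}|\kappa|^{2/3}(\xi-\xi_i)$, with $s>0$ on the barrier side $W<0$. On $|s|\le T$, Eq. (B1) becomes $\psi_{ss}=[\hat\kappa^2s+o(1)]\psi$. Its transfer matrix therefore differs by $o(1)$ from that of the Airy equation in $y=\hat\kappa^{2/3}s$. For $|\arg y|\le\pi/3$ and $\zeta=\frac23y^{3/2}$, we have [14]

$$
\operatorname{Ai}(y)=\frac{e^{-\zeta}\,[1+O(1/\zeta)]}{2\sqrt\pi\,y^{1/4}},\qquad\operatorname{Ai}(-y)=\frac{\cos(\zeta-\pi/4)+O(e^{|\operatorname{Im}\zeta|}/\zeta)}{\sqrt\pi\,y^{1/4}},
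$$

$$
\operatorname{Bi}(y)=O(y^{-1/4}e^{\operatorname{Re}\zeta}),\qquad\operatorname{Bi}(-y)=O(y^{-1/4}e^{|\operatorname{Im}\zeta|}),
$$

and the corresponding formulas for the derivatives.

Suppose that, at $s=T$, the amplitude growing into the barrier is $\eta$ times the decaying one. Taking Wronskians there shows that the solution is a nonzero multiple of $\operatorname{Ai}+\eta\operatorname{Bi}$. Evaluating at $s=-T$ shows that this solution, suitably normalized, is standard at $\xi_i$.

### B.3 The solution decaying at infinity

For $\xi\ge\xi_\infty$ we have $-W\ge cx^2$ with $c>0$, and $\operatorname{Re}U=\operatorname{Re}(\lambda/\kappa)$ is bounded. Thus $\operatorname{Re}[\bar\kappa(f+g)]>0$ for large $\operatorname{Re}\kappa$, and

$$
\big(\operatorname{Re}\,\bar\kappa\bar\psi\psi'\big)'=\operatorname{Re}\kappa\,|\psi'|^2+\operatorname{Re}[\bar\kappa(f+g)]\,|\psi|^2>0 .
$$

The decaying solution therefore has $\operatorname{Re}(\bar\kappa\bar\psi\psi')<0$ at $\xi_\infty$. This implies $|y_+|\le2|y_-|$ there.

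Across the last barrier $|\operatorname{Re}\varphi|\to\infty$. By Eq. (B2), $y_+=\eta\,y_-$ at the edge of the last layer. By Sec. B.2, a nonzero multiple $\psi_3$ of the decaying solution is standard at the last turning point.

### B.4 Matching

Write $[ij]=(\psi_i\psi_j'-\psi_i'\psi_j)/\kappa$ and $\mathcal E_j=e^{|\operatorname{Im}\Theta_j|}$. All normalizations above depend continuously on $(\omega,\lambda)$. By Eq. (8), $\mathcal J$ is therefore a continuous nonzero multiple of $[03]$.

Consider two solutions that are standard at opposite ends of well $j$. Their phases add up to $\Theta_j$, and the absolute values of their imaginary parts add up to $|\operatorname{Im}\Theta_j|+O(1)$. By Eq. (B3), their bracket is $\pm\cos\Theta_j+\eta\mathcal E_j$. This gives Eq. (21) when there is one well.

When there are two wells, define two further solutions. Let $\psi_1$ have $y_+=0$ at the right end of the subinterval in the middle barrier, and let $\psi_2$ have $y_-=0$ at its left end. By Eq. (B2) and Sec. B.2, they can be normalized to be standard at $\xi_1$ and $\xi_2$ respectively, and $[12]\ne0$. Thus

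$$
[01]=\pm\cos\Theta_1+\eta\mathcal E_1,\qquad[23]=\pm\cos\Theta_2+\eta\mathcal E_2 .
$$

Put $b=\operatorname{Re}\kappa\int_{\xi_1}^{\xi_2}\sqrt{-W}\,d\xi$, which tends to infinity. Each of $\psi_1$ and $\psi_2$ is suppressed by $e^{-b}$ at the far end of the barrier. Crossing a layer changes the size of the amplitude vector by at most a $T$-dependent constant. Evaluating the brackets at those far ends gives

$$
|[02]|\le C_Te^{-b}\mathcal E_1,\qquad|[13]|\le C_Te^{-b}\mathcal E_2 .
$$

The identity $[03][12]=[02][13]-[01][23]$ now yields

$$
[03][12]=\pm\cos\Theta_1\cos\Theta_2+\eta\,\mathcal E_1\mathcal E_2 .
$$

In both cases, choosing first $T$ and then $\sigma_0$ large makes $|\eta|<\eta_0$. This proves Eq. (21).

## References

[1] S. R. Dolan, Phys. Rev. D **76**, 084001 (2007); H. M. Siahaan, arXiv:1506.03957; Y. Huang and H. Zhang, arXiv:2012.12778.

[2] J. D. Bekenstein, Lett. Nuovo Cim. **11**, 467 (1974); S. Hod, Phys. Rev. Lett. **81**, 4293 (1998); M. Maggiore, Phys. Rev. Lett. **100**, 141301 (2008).

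[3] A. Sen, Phys. Rev. Lett. **69**, 1006 (1992); A. García, D. Galtsov and O. Kechkin, Phys. Rev. Lett. **74**, 1276 (1995).

[4] H. S. Vieira and V. B. Bezerra, arXiv:1811.06129.

[5] D. Senjaya and S. Ponglertsakul, Eur. Phys. J. C **85**, 352 (2025), arXiv:2501.08788.

[6] N. Sertkan and İ. Sakallı, arXiv:2604.19848.

[7] D. S. Ferreira and L. B. Castro, arXiv:2609.17727; *Global massive-scalar spectroscopy of Einstein–Skyrme black holes: quasinormal modes, quasi-resonances, and quasibound states*, arXiv:2612.31673.

[8] U. Keshet and A. Neitzke, Phys. Rev. D **78**, 044006 (2008), arXiv:0709.1532.

[9] G. B. Cook and S. Lu, arXiv:2211.14955; C. Chen, X. Zhang, Z. Cao, J. Jing and S. Long, arXiv:2609.39609.

[10] B. F. Whiting, J. Math. Phys. **30**, 1301 (1989); A. Ya. Kazakov and S. Yu. Slavyanov, Theor. Math. Phys. **107**, 733 (1996).

[11] G. Aminov, A. Grassi and Y. Hatsuda, arXiv:2006.06111; Y. Hatsuda, arXiv:2007.07906.

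[12] M. Casals and R. Teixeira da Costa, arXiv:2105.13329; see also M. Giorgi and A. Grassi, arXiv:2612.02455.

[13] Y. Hatsuda, arXiv:2610.38019.

[14] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chs. 7 and 11.

[15] *NIST Digital Library of Mathematical Functions*, §30.9(i).
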